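# Optimal Deterministic Parallel Voronoi Diagrams of Line Segments

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the Voronoi diagram of $n$ disjoint line segments in the plane can be built deterministically in $O(\log n)$ time with $n$ processors on a CREW PRAM. The time and the work are both optimal. The best previous deterministic algorithms for segments take $O(\log^2 n)$ time, and the optimal bounds were known only with randomization.

The algorithm is an $n^\epsilon$-way divide-and-conquer. Its subproblems are subtrees of a minimum spanning tree of the segments, which we compute first. Because the subproblems are connected, all of their diagrams can be merged in one step that takes logarithmic time. The same bounds follow for the medial axis of any planar straight-line graph.

## 1 Introduction

This paper is about building Voronoi diagrams in parallel. The input is a set of $n$ *sites*, each a line segment or a point, and the diagram divides the plane according to which site is nearest. It underlies medial axes, offset curves, and motion planning for a disk. Sequentially it takes $O(n\log n)$ time [17, 29].

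The natural parallel algorithm splits the sites in two, recurses, and merges. It has $\log n$ levels that each take logarithmic time. Random sampling reduces the total time to $O(\log n)$ [25], but derandomization has so far brought the lost factor back [4]. We prove that randomness is not needed.

**Theorem 1.1 (Main Theorem).** *Let $S$ be a set of $n$ pairwise disjoint closed segments in general position, any of which may be single points. The Voronoi diagram of $S$ can be computed deterministically in $O(\log n)$ time with $n$ processors on a CREW PRAM.*

Both bounds are optimal. The diagram of points on one half of a parabola reveals their sorted order, which requires $\Omega(n\log n)$ algebraic operations [9] and $\Omega(\log n)$ CREW time [15].

| Sites | Source | Time | Work | Model |
|---|---|---|---|---|
| Points | [14] | $O(\log n\log\log n)$ | $O(n\log n\log\log n)$ | CRCW |
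| Points | [3] | $O(\log n)$ | $O(n^{1+\alpha})$, fixed $\alpha>0$ | CREW |
| Segments | [20] | $O(\log^2 n)$ | $O(n\log^2 n)$ | CREW |
| Segments | [4] | $O(\log^2 n)$ | $O(n\log n)$ | EREW |
| Segments | [25] | $O(\log n)^*$ | $O(n\log n)^*$ | CRCW |
| **Segments** | **Theorem 1.1** | $O(\log n)$ | $O(n\log n)$ | CREW |

*Table 1: Parallel algorithms for planar Voronoi diagrams. Starred bounds are randomized and hold with high probability. The others are deterministic.*

We follow the $n^\epsilon$-way scheme that Blelloch, Fineman, Gu and Sun [10] use for sorting and ordered sets. If a problem splits into $n^\epsilon$ parts and the remaining steps take logarithmic time, the times of the levels form a geometric series. Work-inefficient methods are harmless as long as they run on polynomially small pieces.

The obstacle for Voronoi diagrams is the merge. For arbitrary groups of sites, almost every vertex of the answer can involve three different groups, and then the recursive diagrams help little. We instead take *connected* groups from a minimum spanning tree (Section 3). Connectivity gives a logarithmic-time search inside each group (Section 4). It also lets a sparse sample name, for nearly every part of a group's diagram, the $O(1)$ other groups that affect it (Section 5). Brute force handles the few remaining parts.

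Our searches use concurrent reads. We leave open whether the same bounds hold on the EREW PRAM, or as work and span in the binary-forking model of [10].

### 1.1 Related Work

Aggarwal et al. [1] gave an $O(\log^2 n)$-time, $n$-processor algorithm for points. Reif and Sen [26] reached the optimal bounds for points with randomization, and Amato, Goodrich and Ramos [2] obtained optimal work deterministically in $O(\log^2 n)$ time. For segments, the closest results are the deterministic algorithms of Goodrich, Ó'Dúnlaing and Yap [20] and of Amato and Ramos [4], and the randomized algorithm of Rajasekaran and Ramaswami [25].

Several ingredients have earlier sources.

- Many-way divide-and-conquer was used for planar convex hulls in [1, 7].
- Kirkpatrick [22] used spokes and minimum spanning trees to merge two Voronoi diagrams. Chin and Wang [11] derive a Delaunay triangulation from a spanning tree in linear sequential time.
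- Finding a sparse supergraph of the spanning tree through cones and closest pairs follows Yao [28] and Löffler and Mulzer [24].
- Aronov et al. [5] search tree-shaped Voronoi diagrams by balanced decomposition.
- Sublinear searches for vertices shared by three regions appear in work on Voronoi diagrams in planar graphs [18].

The new parts are the parallel spanning tree algorithm for segments and the many-way merge.

## 2 Model and Preliminaries

**The model.** We use a CREW PRAM with unit-cost real arithmetic and comparisons. An algorithm is *fast* if on inputs of size $m$ it takes $O(\log m)$ time with $O(m)$ processors.

Every geometric object below is defined from $O(1)$ input points by a first-order formula of bounded size. By quantifier elimination, each geometric test therefore takes $O(1)$ steps. Some parameters must be sufficiently small or large, given all earlier ones. We keep them symbolic, as in [16]. Any one test involves $O(1)$ of them, so it still takes $O(1)$ steps. In particular, we truncate unbounded curves at symbolic far points.

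**Known primitives.** The following have fast deterministic algorithms.

- **(P1)** Sorting [13]; prefix sums, pointer jumping, Euler tours, and lower envelopes of lines or planar convex hulls [21]; and preprocessing a tree for $O(1)$-time lowest common ancestor queries [27].
- **(P2)** Preprocessing $m$ non-crossing segments so that one processor finds the segment directly above or below a query point in $O(\log m)$ time [6].
- **(P3)** A minimum spanning tree of a connected weighted graph, where the size is the number of vertices and edges [12].
- **(P4)** The leftmost minimum of each row of a totally monotone matrix, where the size is the number of rows and columns and entries take $O(1)$ time to evaluate [8]. Totally monotone means that $M_{ab}>M_{ab'}$ implies $M_{a'b}>M_{a'b'}$ for $a<a'$ and $b<b'$.

We also use two facts about trees of constant maximum degree $\Delta$. Appendix A proves them.

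**Lemma 2.1.** *Given such a tree with $N$ nodes and an integer $m\ge1$, a fast algorithm cuts $O(N/m)$ edges so that each component has at most $m$ nodes and is incident to at most $\Delta$ cut edges.*

**Lemma 2.2.** *After fast preprocessing of such a rooted tree, one processor can find an unknown node $t$ with $O(\log N)$ steps and tests of the form "is $t$ in the subtree of $v$?".*

**Sites.** Write $d(z,A)$ for the distance from a point $z$ to a site or to a set of sites. A point site counts as its own endpoint. *General position* means that no disk is tangent to four sites, no three endpoints are collinear, and no two segments are parallel.

The diagram $\mathrm{Vor}(A)$ has $O(|A|)$ vertices and edges. The bisector of two sites is an unbounded simple curve made of $O(1)$ line and parabola pieces [23, 29]. At a point equidistant from three sites, the three distance functions have distinct unit gradients, so the bisectors cross transversally. Such points are isolated, and each triple has $O(1)$ of them.

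**Spokes and chords.** A *position* on a site $s$ is a pair $\theta=(a,u)$, where $a\in s$ and $u$ is a unit outward normal of $s$ at $a$. If we thicken $s$ slightly, its positions are the points of its boundary, so they form a circle. The *ray* of $\theta$ is $\{a+tu:t\ge0\}$.

The disks through $a$ with centers on this ray are nested, and their boundaries share only $a$. This gives:

> **(F)** If a point of the ray is at least as close to another site $q$ as to $s$, then every later point is strictly closer to $q$.

So for $s\in A$, the ray meets the cell of $s$ in an initial part, the *spoke* of $\theta$ in $A$. A bounded spoke ends at its *tip*, which lies on $\mathrm{Vor}(A)$. The reciprocal of the spoke's length is the larger of $0$ and $\max_y 2\langle y-a,u\rangle/|y-a|^2$, where $y$ ranges over the other sites. It is continuous in $\theta$.

A position is *irregular* in $A$ if its tip is a vertex, or if it ends a maximal interval of positions with unbounded spokes. Positions of the second kind correspond to convex hull edges that join different sites. All other positions are *regular*. The finitely many irregular positions split each circle into open intervals. There is one for each edge of the cell and one for each maximal unbounded interval. Two spokes with the same tip, interior to an edge, form a *chord*.

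**Lemma 2.3.** *Given the vertices of $\mathrm{Vor}(A)$, each with its three sites, a fast algorithm builds $\mathrm{Vor}(A)$.*

*Proof.* The vertices and the convex hull of the endpoints give all irregular positions. Sort them around each site. The neighboring site along each resulting interval, if there is one, is read from the vertex or hull edge at either end of the interval. ∎

**Bridges.** A *bridge* is a segment $ab$ between two sites such that the closed disk with diameter $ab$ meets the sites only in $a$ and $b$. A bridge is a chord whose tip is its midpoint. Each of its points is strictly closer to one of its two sites than to any third site. A *bridge tree* is a spanning tree on the sites with a bridge for each edge. Every subtree is a bridge tree for its own sites.

## 3 Minimum Spanning Trees of Segments

Weight each pair of sites by their distance. A minimum spanning tree (MST) is usually extracted from the Voronoi diagram. We need it beforehand.

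**Theorem 3.1.** *A fast algorithm computes an MST of $S$.*

Consider an MST edge with closest points $p$ and $f$. One of them, say $p$, is an endpoint. Let $s$ be the site containing $f$, let $L=|pf|$, and let
$$\Lambda=\{z:|zp|<L,\ |zf|<L\}.$$
This open lune contains no point of any site. The two sites of the edge avoid it because their distance is $L$. A third site meeting it would be closer than $L$ to both, contradicting minimality. In particular, $pf$ is a bridge.

We list $O(n)$ pairs of sites that include every MST edge, and then apply (P3). Fix $\gamma=1/1000$. Algorithm 1 is run in $O(1)$ rotated coordinate frames, chosen so that every direction is within angle $\gamma$ of straight up in some frame.

> **Algorithm 1: Candidates$(S)$**
>
> 1. For each endpoint $c$, let $N(c)$ contain the site of $c$ and the first other site hit from $c$ in each of the directions $(0,-1)$, $(1,-1)$ and $(-1,-1)$. Report the site of $c$ paired with each other member of $N(c)$.
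> 2. Let $U=\{(x,y):|x|<y\}$. Let $\rho^+(c)$ and $\rho^-(c)$ be the least vertical distance from $c$ to an endpoint in $c+U$ and in $c-U$ respectively, when one exists.
> 3. From these values choose *scales*, each at least twice the previous one, so that every value lies in $[r,2r)$ for some scale $r$. Let $E_r$ be the set of endpoints with a value in $[r/6,6r]$.
> 4. For each $r$, choose abscissas at least $\gamma r$ apart so that every point of $E_r$ lies at one of them or less than $\gamma r$ to its right. Do the same for ordinates. This partitions $E_r$ into square *boxes* of side $\gamma r$. The *window* of a box is the square of side $100\gamma r$ centered at its lower left corner.
> 5. Call Match$(A,A')$ for each ordered pair of nonempty boxes of scale $r$ such that their corners differ by at most $4r$ in each coordinate and $A$ lies strictly above the window of $A'$.

> **Match$(A,A')$**
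>
> 1. Clip the sites of $\bigcup_{c\in A'}N(c)$ to the window $\Omega$ of $A'$, and sort the abscissas of the resulting endpoints. Take the topmost point over each abscissa and the topmost closed subsegment over each interval between them. These are the *fragments* $F_1,\dots,F_m$, from left to right.
> 2. Take a horizontal line $\ell$ strictly between $A$ and $\Omega$. Partition $\ell$ by nearest point of $A$, with breakpoints $z_1<\dots<z_t$.
> 3. Find the index $b_i$ of the leftmost fragment nearest to $z_i$. Set $b_0=1$ and $b_{t+1}=m$.
> 4. For $0\le i\le t$, take the point of $A$ that owns the interval between $z_i$ and $z_{i+1}$, where $z_0=-\infty$ and $z_{t+1}=\infty$. Report its site paired with the site of each of $F_{b_i},\dots,F_{b_{i+1}}$.

**Lemma 3.2.** *For $z$ on $\ell$, the index of the leftmost fragment nearest to $z$ is nondecreasing in $z$. Algorithm 1 is fast and reports $O(n)$ pairs.*

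*Proof.* Let $z<z'$ on $\ell$ and $b<b'$, and suppose $d(z,F_{b'})<d(z,F_b)$. Let $y'$ be the point of $F_{b'}$ nearest to $z$, and let $y$ be the point of $F_b$ nearest to $z'$. Then $|zy'|<|zy|$. Since $y'$ is not to the left of $y$, the function $|wy'|^2-|wy|^2$ does not increase as $w$ moves right along $\ell$. Hence $d(z',F_{b'})\le|z'y'|<|z'y|=d(z',F_b)$.

This proves the first claim, and shows that the matrix $d(z_i,F_b)$ is totally monotone. Match is therefore fast by (P2), (P1) and (P4), and it reports $O(|A|+|A'|)$ pairs.

Step 1 of Algorithm 1 uses (P2). Step 2 is a batch of dominance queries, handled in Appendix A. The choices in Steps 3 and 4 are greedy. Each value in a sorted list finds its greedy successor by binary search, and pointer jumping marks the chain that starts at the first value. Each endpoint lies in $O(1)$ sets $E_r$, and each box is in $O(1/\gamma^2)$ calls. The calls thus have total size $O(n)$. ∎

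Now fix an MST edge as above, and a frame in which the direction from $f$ to $p$ is within $\gamma$ of straight up. The difficulty is that $s$ may be long, with no endpoint near $f$. The next lemma supplies a substitute.

**Lemma 3.3.** *Either $s\in N(p)$, or there is an endpoint $c$ such that $s\in N(c)$, $|cf|\le14\gamma L$, $\rho^+(c)\in[L/3,2L]$ and $\rho^-(p)\in[L/\sqrt2,2L]$.*

*Proof.* Define the triangle $\Delta(a)=a+\{(x,y):|x|\le y\le L/2\}$. A point $z\in\Delta(f)$ at distance $t$ from $f$ has $t\le L/\sqrt2$ and
$$|zp|^2\le L^2+t^2-1.3\,tL\le L^2-0.59\,tL.$$
So $z$ is at distance at least $t/4$ from the complement of $\Lambda$. Consequently:

> $(*)$ If $|af|\le2\gamma L$, every point of $\Delta(a)$ more than $8\gamma L$ above $a$ lies in $\Lambda$.

If $f$ is an endpoint, set $a=c=f$. Otherwise $s$ is perpendicular to $pf$. Let $f'$ be the point of the line of $s$ directly below $p$, so that $|ff'|\le2\gamma L$. Slide $a$ from $f$ to $f'$, and stop as soon as $\Delta(a)$ contains an endpoint. In particular, we stop if $a$ reaches an endpoint of $s$.

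Initially the triangle meets the sites only in $f$. Its first contact with another site must involve an endpoint of that site or a corner of the triangle. The corners lie on $s$ or in $\Lambda$, so the contact involves an endpoint. Thus no other site meets the triangle before we stop, and no site meets its interior when we stop.

If we reach $f'$ without stopping, the open segment $pf'$ lies in $\Lambda\cup\Delta(f')$, and so $s\in N(p)$.

Otherwise let $c$ be a lowest endpoint in $\Delta(a)$. By $(*)$, it lies on a slanted side, at most $8\gamma L$ above $a$. Hence $|cf|\le14\gamma L$. No site touches that side strictly between $a$ and $c$, because such a site would enter the interior or have an endpoint lower than $c$. So $s\in N(c)$.

It remains to bound the two values, including when $c=f$. We have $p\in c+U$ and $c\in p-U$, so both are at most $2L$. Since $c+U\subseteq a+U$ and the interior of $\Delta(a)$ is empty, $\rho^+(c)\ge L/2-8\gamma L\ge L/3$. Finally, a point of $p-U$ makes an angle below $60^\circ$ with $pf$ at $p$, so it lies in $\Lambda$ if it is closer than $L$ to $p$. Hence $\rho^-(p)\ge L/\sqrt2$. ∎

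*Proof of Theorem 3.1.* If $s\in N(p)$, Step 1 reports the edge. Otherwise take $c$ from Lemma 3.3, and take the scale $r$ with $r\le\rho^-(p)<2r$. Then $r/2\le L\le3r$, and $p,c\in E_r$.

Let $A$ and $A'$ be the boxes of $p$ and $c$. The window $\Omega$ of $A'$ contains $f$ in its interior, since $|cf|\le42\gamma r$. Both $A$ and $\Omega$ have diameter below $L$, and the pair meets the conditions of Step 5. The part of $\Omega$ directly above $f$ lies in $\Lambda$, so $f$ belongs to a fragment.

Let $z$ be the point where $pf$ crosses $\ell$. Suppose that some $p'\in A\setminus\{p\}$ had $|p'z|\le|pz|$. Then $|p'f|<L$ and $|p'p|<L$, which would put $p'$ in $\Lambda$. So $p$ is the unique point of $A$ nearest to $z$. In the same way, $f$ is the unique point of the fragments nearest to $z$.

The leftmost fragment nearest to $z$ therefore belongs to $s$. By Lemma 3.2, Match pairs it with $p$. So every MST edge is reported, and (P3) finishes the computation. ∎

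## 4 Searching a Connected Group

In this section and the next, $S$ is in general position and comes with a bridge tree $T$ of degree at most 8. Fix one regular position with an unbounded spoke in $S$, and call that spoke the *wall* of $S$. A *group* $B$ is the set of sites of a subtree $T_B$. Assume that $\mathrm{Vor}(B)$ is known.

**Links.** Choose a point $x_e$ inside each edge $e$ of $\mathrm{Vor}(B)$. If $e$ contains the midpoint of a bridge of $T_B$, choose that midpoint. The chord through $x_e$ is a *link*. Also choose one spoke inside each maximal unbounded interval as a link, and call one of these the *wall* of $B$.

Except for the bridges, we displace all these choices symbolically. We make their positions regular in $S$, and different from the positions of the bridges of $T$ and of the wall of $S$. Only finitely many choices violate this.

**Tiles.** The sites and links cut the plane into $O(|B|)$ *tiles*. The spokes between two consecutive link positions on a site form a sector that contains exactly one irregular position of $B$. A tile consists of the three sectors around a vertex, or of the two sectors along an unbounded end of an edge. If $|B|=1$, there is a single tile.

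Thus a tile has at most three sites and at most three links. It contains at most three *half-edges*, each running from a point $x_e$ to a vertex or to infinity. Every site of $B$ that is nearest to a point of a closed tile is a site of that tile. A position belongs to the tile that contains its spoke.

Regard each site, and the point at infinity, as a node. The links then form a connected graph on the sphere whose faces are the tiles. The bridges of $T_B$ and the wall of $B$ form a spanning tree of this graph. The other links are therefore dual to a spanning tree $D_B$ on the tiles, of degree at most 3.

Each edge of $D_B$ has a *fundamental cycle*, which separates the tiles on its two sides. Besides sites and bridges of $T_B$, this cycle contains exactly two spokes. They are the two halves of the link if it is a chord, and the link and the wall of $B$ otherwise.

**Lemma 4.1.** *After fast preprocessing of $\mathrm{Vor}(B)$, one processor answers each of the following queries in logarithmic time.*

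- ***Locate.*** *Given a point, find a closed tile containing it, and hence its nearest sites in $B$.*
- ***Trace.*** *Given are a site $s\in S\setminus B$ and a curve $\kappa$ of constant complexity. The points $z\in\kappa$ with $d(z,B)<d(z,s)$ are promised to form a final part of $\kappa$ that excludes its start $x$. Report that this part is empty, or find the last point $z^*$ before it and the nearest sites of $z^*$ in $B$.*

*Proof.* Locate follows from (P2). For Trace, first locate both ends of $\kappa$. This decides whether $z^*$ exists.

Let $\eta$ be a generic infinitesimal vector. We find the tile containing $z^*+\eta$ by applying Lemma 2.2 to $D_B$. A subtree test asks which side of a fundamental cycle contains $z^*+\eta$. The side of $x+\eta$ is known from its tile, using preorder numbers in $D_B$.

Points on the sites and bridges of $T_B$ satisfy $d(z,B)<d(z,s)$, so the part of $\kappa$ from $x$ to $z^*$ avoids them. The test therefore reduces to the parity of the number of times this part, translated by $\eta$, crosses two spokes.

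The whole translated curve crosses those spokes at $O(1)$ points $w+\eta$. Each such $w$ is infinitesimally close to a link, so its nearest site in $B$ is one of the at most two sites of that link. We can thus decide in $O(1)$ time whether $d(w,B)<d(w,s)$, that is, whether $w$ comes after $z^*$. So each test takes $O(1)$ time.

The closure of the final tile contains $z^*$. Its sites include every site of $B$ nearest to $z^*$ or to a point close to $z^*$. Hence $z^*$ is the first point of $\kappa$ immediately after which one of these sites is strictly closer than $s$. This takes $O(1)$ time to compute. ∎

## 5 Many-Way Merging

This section proves the following theorem.

**Theorem 5.1.** *Given $n$ sites in general position and a bridge tree of degree at most 8, a fast algorithm computes their Voronoi diagram.*

Let $k=\lceil n^{1/10}\rceil$. Use Lemma 2.1 to cut $T$ into $O(k)$ groups $S_i$ of at most $\lceil n/k\rceil$ sites each, and compute their diagrams recursively. Then use Lemma 2.1 again to cut each tree $D_{S_i}$ into *clusters* of at most $k$ tiles. The links dual to the edges cut in this second step are the *cut links*.

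For $i\ne j$, define
$$R_{ij}=\{z:d(z,S_j)<d(z,S_i)\}.$$
This is the region that group $j$ takes from group $i$. It contains the sites and bridges of group $j$ and avoids those of group $i$. With each of its points, it contains the segment from that point to a nearest point of $S_j$. Hence **$R_{ij}$ is connected**.

We first find which of these regions matter to each cluster.

### 5.1 Sampling the Tour

Thicken the sites and walk around the union of the sites, the bridges of $T$, and the wall of $S$. The walk starts and ends at infinity, and it puts the positions in a linear order. A position of a bridge or of the wall is met twice, once on each side, and we treat the copies as different positions.

For a position $\theta$ that is regular in $S$, its *mate* is the other position of its chord in $\mathrm{Vor}(S)$, or $\infty$ if its spoke is unbounded. For a bridge position, the mate is the copy on the same side at the other end of the bridge.

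The set we walk around has an open disk as its complement in the sphere, with $\infty$ on the boundary. Chords and unbounded spokes do not cross within this disk. This gives:

> **(N)** If $\theta$ and $\theta'$ are mates, then every regular position between them has its mate between them.

Cut the walk wherever it passes along a bridge between two groups. This yields $O(k)$ closed intervals, called *runs*, each within one group. We count $\infty$ as one more run.

A regular position is *exposed* if its mate lies in another run. Both ends of a run are exposed. The complement of a run is an interval on the boundary of the disk, so the absence of crossings also gives:

> **(M)** Among the exposed positions of one run, those whose mates lie in any given run are consecutive.

The *samples* are the ends of the runs, the positions of the cut links, and the positions of the walls of the groups. There are $O(n/k)$ of them, and all are regular in $S$.

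A *gap* is the interval between two consecutive exposed samples of a run. The *cluster of a gap* is the cluster containing the positions immediately after its first sample. A gap can pass through many clusters, but only this one matters.

**Lemma 5.2.** *Every exposed position strictly inside a gap belongs to the cluster of that gap.*

*Proof.* Let the gap start at $\theta$, in a run $\alpha$ of group $i$. Let $\sigma$ be an exposed position strictly inside it, and suppose $\sigma$ is in another cluster. Then the fundamental cycle of some cut link separates $\sigma$ from the positions immediately after $\theta$.

The walk from $\theta$ to $\sigma$ goes around sites and alongside bridges of group $i$. It can cross this cycle only at the positions $\mu$ and $\mu'$ of the cycle's two spokes. Exactly one of them, say $\mu$, therefore lies strictly between $\theta$ and $\sigma$.

The position $\mu$ is a sample inside the gap, so it is not exposed. Its mate lies in $\alpha$, and hence in group $i$. Its chord in $S$ is then also its chord in $S_i$. So the link is a chord, and the mate of $\mu$ is $\mu'$.

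Since $\theta$ and $\sigma$ are exposed, $\mu'$ is neither of them. Thus one of $\theta$ and $\sigma$ lies strictly between $\mu$ and $\mu'$. By (N), its mate lies in $\alpha$, a contradiction. ∎

Call a gap *dirty* if it is the first gap of its run, or if its two samples have mates in different runs. A cluster is *heavy* if it is the cluster of a dirty gap, and *light* otherwise. For a cluster $\pi$ of group $i$, we define a list $J(\pi)$ of groups.

- If $\pi$ is heavy, $J(\pi)$ contains all groups $j\ne i$.
- If $\pi$ is light, consider each gap whose cluster is $\pi$. If the mate of its first sample lies in a group $j\ne i$, put $j$ in $J(\pi)$.

Let $Q$ be the set of sites of tiles in heavy clusters.

**Lemma 5.3.**

1. *There are $O(k^2)$ heavy clusters, so $|Q|=O(k^3)$. A light cluster has $|J(\pi)|\le7$.*
2. *Suppose a regular position $\sigma$ is not a sample, lies in a cluster $\pi$ of group $i$, and has its mate in a group $j\ne i$. Then $j\in J(\pi)$.*

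*Proof.* By (M), each of the $O(k)$ runs has $O(k)$ dirty gaps. A gap of a light cluster starts at a position of one of the at most three cut links incident to the cluster, or at the group's wall. This proves (1).

For (2), the position $\sigma$ is exposed, so by Lemma 5.2 it lies in a gap whose cluster is $\pi$. If $\pi$ is heavy, we are done. Otherwise the two samples of that gap have mates in the same run. By (M), the mate of $\sigma$ lies in that run too. ∎

### 5.2 Clipping the Recursive Diagrams

The lists tell us which points of a recursive diagram survive.

**Lemma 5.4.** *Let $v$ lie on a closed half-edge of a cluster $\pi$ of group $i$. If $d(v,S)<d(v,S_i)$, then $v\in R_{ij}$ for some $j\in J(\pi)$.*

*Proof.* Take a site $s$ of the half-edge, and the position $\theta$ on $s$ whose tip in $S_i$ is $v$. Its tip $z$ in $S$ comes strictly before $v$.

Choose regular positions of the same tile that are not samples and that converge to $\theta$. Their tips in $S$ converge to $z$. Infinitely many of them have mates on the same site $q$, so $d(z,q)=d(z,s)$. Since $z$ comes before the tip in $S_i$, the site $q$ lies in a group $j\ne i$. Lemma 5.3 gives $j\in J(\pi)$, and (F) gives $v\in R_{ij}$. ∎

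To apply Trace along a half-edge, we need its promise to hold. For each $i\ne j$, fix a point of $S_j$ and a spoke of $S_i$ through that point. If the spoke is bounded, let $z_{ij}$ be its tip. By (F), $z_{ij}\in R_{ij}$. One Locate query finds this point.

**Lemma 5.5.** *Let $\kappa$ be a subarc of a half-edge of $\mathrm{Vor}(S_i)$ that does not have $z_{ij}$ in its interior. Membership in $R_{ij}$ changes at most once along $\kappa$.*

*Proof.* Let $s$ and $s'$ be the sites of the half-edge, and let $x,m,y$ appear on $\kappa$ in this order. By (F), if a point of $\kappa$ is outside $R_{ij}$, then so are its spokes to $s$ and $s'$.

First suppose $x,y\in R_{ij}$ and $m\notin R_{ij}$. Close the chord through $m$ with a path along the sites and bridges of group $i$. The resulting Jordan curve avoids $R_{ij}$. The bridges of group $i$ meet $\mathrm{Vor}(S_i)$ only at their midpoints, and no midpoint is interior to a half-edge. So the curve crosses the part of $\kappa$ between $x$ and $y$ exactly once, at $m$. It therefore separates $x$ from $y$, although $R_{ij}$ is connected.

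Now suppose $x,y\notin R_{ij}$ and $m\in R_{ij}$. The chords through the points strictly between $x$ and $y$ sweep out an open region. Its boundary lies in $s$, $s'$ and the spokes of $x$ and $y$, so it avoids $R_{ij}$. The region contains $m$, and hence contains all of the connected set $R_{ij}$. In particular, the fixed point of $S_j$ lies on one of these chords. Then $z_{ij}$ lies strictly between $x$ and $y$, a contradiction. ∎

### 5.3 The Algorithm

> **Algorithm 2: Voronoi$(S,T)$**
>
> 1. If $n$ is below a fixed constant, use brute force and return.
> 2. Form the groups, and compute every $\mathrm{Vor}(S_i)$ recursively in parallel.
> 3. Build the structures of Lemma 4.1, the clusters, and the points $z_{ij}$.
> 4. Find the mates of the samples. Form the gaps, the lists $J(\pi)$, and $Q$.
> 5. For each cluster $\pi$ of each group $i$, generate candidates as follows.
>    - Take the vertices of $\mathrm{Vor}(S_i)$ in $\pi$.
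>    - For each half-edge in $\pi$ and each $j\in J(\pi)$, split the half-edge at $z_{ij}$ if it contains that point. On each part with exactly one end in $R_{ij}$, run Trace in $S_j$ from the other end, and take the point found.
>
>    Keep a candidate if it lies outside $R_{ij}$ for all $j\in J(\pi)$.
> 6. For each triple of sites of $Q$ from three different groups, take the points equidistant from them. Keep such a point if no site is closer to it, as checked by locating it in every group.
> 7. Build $\mathrm{Vor}(S)$ from the kept points by Lemma 2.3.

*Proof of Theorem 5.1.* **Correctness.** Lemma 5.5 justifies the Trace queries in Step 5. Every candidate is equidistant from three sites. A kept point has no closer site, by Lemma 5.4 in Step 5 and by the direct check in Step 6. So every kept point is a vertex of $\mathrm{Vor}(S)$.

Conversely, let $v$ be a vertex of $\mathrm{Vor}(S)$. A true vertex passes the test for being kept, so it suffices to show that $v$ is generated. There are three cases.

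*All three sites lie in one group $i$.* Then $v$ is a vertex of $\mathrm{Vor}(S_i)$, and Step 5 generates it.

*Two sites $s,s'$ lie in group $i$, and the third site $q$ lies in group $j\ne i$.* Then $v$ is interior to an edge $e$ of $\mathrm{Vor}(S_i)$. It is not $x_e$, since link positions are regular in $S$. So it is interior to a half-edge of some cluster $\pi$.

On $s$, just to one side of the position with tip $v$, there are positions in $\pi$ whose mates lie on $q$. Lemma 5.3 gives $j\in J(\pi)$. By transversality, membership in $R_{ij}$ changes at $v$, and $v\ne z_{ij}$ because $v\notin R_{ij}$. By Lemma 5.5, this is the only change on that part of the half-edge. Hence Trace finds $v$.

*The three sites lie in different groups.* Let $s$ be any of them. The position on $s$ with tip $v$ is irregular, so it is not a sample, a bridge position or a wall position. Positions sufficiently close to it on its two sides therefore lie in one gap. They are exposed, and their mates lie in different groups. By (M), the gap is dirty. By Lemma 5.2, these positions belong to its cluster, which is heavy. So $s\in Q$, and Step 6 generates $v$.

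**Cost.** Outside the recursive calls, the algorithm uses $O(1)$ rounds of fast primitives and of independent queries. We count the queries.

In Step 4, the mates of the ends of the runs are known. For any other sample, we trace its ray in every other group, which (F) permits. We take the earliest of these hits and the sample's tip in its own group. If there is none, the mate is $\infty$. This takes $O(n/k)\cdot O(k)=O(n)$ queries. Each site carries $O(1)$ bridges, so the run of a mate follows in $O(1)$ time from the Euler tour of $T$.

In Step 5, each tile of a light cluster causes $O(1)$ queries, for a total of $O(n)$. The heavy clusters contain $O(k^3)$ tiles. They cause $O(k^4)$ Trace queries and $O(k^5)$ Locate queries.

Step 6 makes $O(|Q|^3k)=O(k^{10})=O(n)$ queries.

Prefix sums assign all these queries to $O(n)$ processors. The groups are disjoint, so each recursive call can have as many processors as it has sites. The running time satisfies
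$$t(n)\le t\big(\lceil n^{9/10}\rceil\big)+O(\log n),$$
and hence $t(n)=O(\log n)$. ∎

## 6 Voronoi Diagrams and Medial Axes

One issue remains: a long segment can have high degree in the MST. We fix this by cutting the segment.

*Proof of Theorem 1.1.* Compute an MST by Theorem 3.1. Its edges are bridges. At most six of them end at any one point. Indeed, suppose $ab$ and $ab'$ make an angle below $60^\circ$, with $|ab'|\le|ab|$. Then $|bb'|<|ab|$, and exchanging these two edges would improve the tree.

On each segment, sort the distinct points at which bridges end. Midway between each two consecutive ones, remove an open interval of infinitesimal length. Join the subsegments on its two sides by a new bridge. This yields $O(n)$ disjoint sites and a bridge tree of degree at most 8.

Now move all endpoints by independent, still smaller infinitesimals. Call the resulting set $S'$; it is in general position. Each tree edge had a unique closest pair of points, whose diametral disk had positive distance from all other sites. Its closest pair in $S'$ is therefore still a bridge. Theorem 5.1 computes $\mathrm{Vor}(S')$.

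Consider the vertices of $\mathrm{Vor}(S')$ whose three sites come from three different members of $S$. We claim that their finite limits, as the infinitesimals vanish, are exactly the vertices of $\mathrm{Vor}(S)$.

Such a limit has three nearest sites in $S$, so it is a vertex. Conversely, let $v$ be a vertex with sites $s_1,s_2,s_3$. The map
$$z\mapsto\big(d(z,s_1)-d(z,s_3),\ d(z,s_2)-d(z,s_3)\big)$$
vanishes at $v$ and has an invertible Jacobian there. Replace each $s_i$ by the union of its perturbed subsegments. This changes the map uniformly by an arbitrarily small amount, so by a winding number argument the new map has a zero near $v$. All other sites are strictly farther from that zero. It is therefore a vertex of $\mathrm{Vor}(S')$ of the required kind.

Each limit takes $O(1)$ time to compute. Remove duplicates by sorting, and apply Lemma 2.3. ∎

The *medial axis* of a closed set $K$ is the set of points that have at least two nearest points in $K$. The next result needs no general position assumption, and it covers polygons with holes.

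**Corollary 6.1.** *Let $K$ be the union of $n$ segments that meet only at endpoints. A fast deterministic algorithm computes the medial axis of $K$ as a union of $O(n)$ points, line pieces and parabola pieces.*

*Proof.* Shorten the segments symbolically, perturb them into general position, and apply Theorem 1.1. For each closed Voronoi edge, consider the triples $(z,a,b)$, where $z$ is on the edge and $a,b$ are its nearest points on the edge's two sites. The limit of this set of triples has constant complexity and takes $O(1)$ time to compute. Output the points $z$ of the limit triples that have $a\ne b$. All of them lie on the medial axis.

Conversely, let $z$ have a set $F$ of at least two nearest points in $K$. The set $F$ is finite. Take a small disk around $z$, and then a sufficiently small perturbation. Every nearest point of every point of the disk is then close to a member of $F$.

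For $a\in F$, let $X_a$ be the closed set of points of the disk that have a nearest point close to $a$. A point slightly displaced from $z$ toward $a$ lies in $X_a$ and in no other such set. The disk is connected, so two of these sets intersect. A common point lies on a Voronoi edge, and its two nearest points are close to different members of $F$. Letting the disk shrink shows that $z$ is output. ∎

## References

1. A. Aggarwal, B. Chazelle, L. Guibas, C. Ó'Dúnlaing, C. Yap. Parallel computational geometry. *Algorithmica* 3, 1988.
2. N. Amato, M. Goodrich, E. Ramos. Parallel algorithms for higher-dimensional convex hulls. *FOCS*, 1994.
3. N. Amato, F. Preparata. A time-optimal parallel algorithm for three-dimensional convex hulls. *Algorithmica* 14, 1995.
4. N. Amato, E. Ramos. On computing Voronoi diagrams by divide-prune-and-conquer. *SoCG*, 1996.
5. B. Aronov, P. Bose, E. Demaine, J. Gudmundsson, J. Iacono, S. Langerman, M. Smid. Data structures for halfplane proximity queries and incremental Voronoi diagrams. *Algorithmica* 80, 2018.
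6. M. Atallah, R. Cole, M. Goodrich. Cascading divide-and-conquer: a technique for designing parallel algorithms. *SIAM J. Comput.* 18, 1989.
7. M. Atallah, M. Goodrich. Efficient parallel solutions to some geometric problems. *J. Parallel Distrib. Comput.* 3, 1986.
8. M. Atallah, S. R. Kosaraju. An efficient parallel algorithm for the row minima of a totally monotone matrix. *J. Algorithms* 13, 1992.
9. M. Ben-Or. Lower bounds for algebraic computation trees. *STOC*, 1983.
10. G. Blelloch, J. Fineman, Y. Gu, Y. Sun. Optimal (randomized) parallel algorithms in the binary-forking model. arXiv:1903.04650; *SPAA*, 2020.
11. F. Chin, C. A. Wang. Finding the constrained Delaunay triangulation and constrained Voronoi diagram of a simple polygon in linear time. *SIAM J. Comput.* 28, 1998.
12. K. W. Chong, Y. Han, T. W. Lam. Concurrent threads and optimal parallel minimum spanning trees algorithm. *J. ACM* 48, 2001.
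13. R. Cole. Parallel merge sort. *SIAM J. Comput.* 17, 1988.
14. R. Cole, M. Goodrich, C. Ó'Dúnlaing. A nearly optimal deterministic parallel Voronoi diagram algorithm. *Algorithmica* 16, 1996.
15. S. Cook, C. Dwork, R. Reischuk. Upper and lower time bounds for parallel random access machines without simultaneous writes. *SIAM J. Comput.* 15, 1986.
16. H. Edelsbrunner, E. Mücke. Simulation of simplicity. *ACM Trans. Graph.* 9, 1990.
17. S. Fortune. A sweepline algorithm for Voronoi diagrams. *Algorithmica* 2, 1987.
18. P. Gawrychowski, H. Kaplan, S. Mozes, M. Sharir, O. Weimann. Voronoi diagrams on planar graphs, and computing the diameter in deterministic $\tilde O(n^{5/3})$ time. arXiv:1704.02793.
19. H. Gazit, G. Miller, S.-H. Teng. Optimal tree contraction in the EREW model. In *Concurrent Computations*, 1988.
20. M. Goodrich, C. Ó'Dúnlaing, C. Yap. Constructing the Voronoi diagram of a set of line segments in parallel. *Algorithmica* 9, 1993.
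21. J. JáJá. *An Introduction to Parallel Algorithms*. Addison-Wesley, 1992.
22. D. Kirkpatrick. Efficient computation of continuous skeletons. *FOCS*, 1979.
23. D. T. Lee, R. Drysdale. Generalization of Voronoi diagrams in the plane. *SIAM J. Comput.* 10, 1981.
24. M. Löffler, W. Mulzer. Triangulating the square and squaring the triangle: quadtrees and Delaunay triangulations are equivalent. arXiv:1205.4738.
25. S. Rajasekaran, S. Ramaswami. Optimal parallel randomized algorithms for the Voronoi diagram of line segments in the plane. *Algorithmica* 33, 2002.
26. J. Reif, S. Sen. Optimal parallel randomized algorithms for three-dimensional convex hulls and related problems. *SIAM J. Comput.* 21, 1992.
27. B. Schieber, U. Vishkin. On finding lowest common ancestors: simplification and parallelization. *SIAM J. Comput.* 17, 1988.
28. A. Yao. On constructing minimum spanning trees in $k$-dimensional spaces and related problems. *SIAM J. Comput.* 11, 1982.
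29. C. Yap. An $O(n\log n)$ algorithm for the Voronoi diagram of a set of simple curve segments. *Discrete Comput. Geom.* 2, 1987.

## A Tree and Dominance Primitives

These routines are standard. We include proofs for completeness.

**Proof of Lemma 2.1.** We use the critical nodes of [19]. Root the tree, let $w(v)$ be the size of the subtree of $v$, and put $g(v)=\lceil w(v)/m\rceil-1$. Call $v$ *critical* if $g(v)\ge1$ and $g(v)>g(c)$ for every child $c$. Cut the edges from each critical node to its children.

We have $g(v)\ge\sum_c g(c)$. By induction, a subtree with $g(v)\ge1$ contains at most $2g(v)-1$ critical nodes. To check this, consider separately the cases of zero, one, and at least two children with $g\ge1$. So $O(N/m)$ edges are cut.

Let $t$ be the top node of a component. If $g(t)=0$, the component has at most $m$ nodes and none is critical. Otherwise, follow children with the same value of $g$ down to a critical node $v$. The component has at most $w(t)-w(v)+1\le m$ nodes, and $v$ is its only critical node. It is thus incident to at most $\Delta$ cut edges. Euler tours and pointer jumping compute all of this fast. ∎

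**Proof of Lemma 2.2.** Decompose the tree into heavy paths, and number the nodes in preorder, visiting each heavy child last. On a heavy path $v_1,\dots,v_h$, the *block* of $v_i$ consists of $v_i$ and the subtrees of its light children. The blocks are consecutive intervals of numbers. A node $y$ below $v_1$ lies in the block of the lowest common ancestor of $y$ and $v_h$.

Maintain a range of blocks on one path that contains $t$. Find the block of the median number in that range, say the block of $v_i$. Tests at $v_i$ and $v_{i+1}$ tell whether $t$ lies before, after or inside this block. In the first two cases, the range at least halves. In the third, $O(1)$ further tests either show that $t=v_i$ or identify the light child whose subtree contains $t$. We then continue on that child's heavy path. This never enlarges the range, and it happens at most $\log_2N$ times. ∎

**Dominance queries.** In the coordinates $y-x$ and $y+x$, we have $c'\in c+U$ exactly when $c'$ is larger than $c$ in both. Order the endpoints by each coordinate, breaking ties by decreasing value of the other. The condition then says that $c'$ follows $c$ in both orders.

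Build a balanced binary tree on the first order. Cole's merge sort [13] produces, for every node, its endpoints in the second order. It also gives the rank of each endpoint in the sibling's list. Compute the suffix minima of $y$ in all the lists, which takes $O(n\log n)$ work and $O(\log n)$ time.

To find $\rho^+(c)$, one processor walks from $c$ to the root and reads one suffix minimum from each right sibling. The values $\rho^-(c)$ are computed symmetrically.
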